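# Polarized CR manifolds with and without a local moduli space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transversely holomorphic structures on a fixed foliation of a compact manifold, and in particular the deformations at constant type of a polarized CR manifold. Under one linear estimate we construct a finite-dimensional versal space, without an invariant metric or connection. The estimate always holds in complex codimension one, and when there is a dense leaf. We then show that no unconditional existence theorem is possible. A certain compact Levi-flat polarized CR manifold has a smooth curve of deformations, of which any finite-dimensional holomorphic family at constant type contains only countably many up to isomorphism.

## Introduction

A transversely holomorphic foliation of a compact manifold can be deformed in two ways. If the leaves are allowed to move, there is always a finite-dimensional versal family, by a theorem of Girbau, Haefliger and Sundararaman [G-H-S]. If the leaves are kept fixed and only the transverse complex structure varies, the problem is no longer elliptic. Versal families were constructed by El Kacimi Alaoui and Nicolau [EK-N] and by Girbau [Gi], in each case in the presence of a holonomy-invariant metric or connection.

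Meersseman [Me] treats the second problem, which he calls deformation *at constant type*, for foliations admitting a polarized CR structure. His Theorems 10.1 and 13.1 assert that the space of deformations is locally the product of a finite-dimensional analytic set and a Hilbert space. In the absence of an invariant connection, the second factor does not come from isomorphisms of foliations. Versality and independence of the Sobolev exponent are left open. The statement one would like is that *every transversely holomorphic foliation of a compact manifold has a finite-dimensional versal family at constant type, for true isomorphisms*.

We prove this statement in Sobolev class, together with the product decomposition, whenever the basic $\bar\partial$-equation in degree two has a bounded solution operator (Theorem 3.1). No CR structure or connection is needed. In complex codimension one, and for foliations with a dense leaf, we obtain it in class $C^\infty$ with no hypothesis at all. Its formal version is always true.

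Our main result is that *the statement is false in general*, even for Levi-flat polarized CR manifolds of CR codimension one (Theorem 5.1). The example has no complete holomorphic family of finite dimension. Nor is its space of deformations a product of the kind described above. Thus Theorems 10.1 and 13.1 of [Me] need an additional hypothesis; Section 5 locates the gap in their proof.

The paper has three parts. The first reduces the comparison of two families to finitely many analytic equations. The second constructs the local moduli space. The third builds the example. It gives a holomorphic family of transversely holomorphic flows $\mathcal G_s$ whose differentiable type is constant along the imaginary axis, but which cannot be trivialized along any path from this axis into the half-plane $\operatorname{Re}s>0$.

Technically, the first two parts follow Kuranishi's method as presented by Douady [Do], and Wavrik's use of Artin approximation [Wa]. The third rests on small divisors. A series converges smoothly up to its natural boundary, as for Siegel disks with smooth boundaries [A-B-C], and the flow is built so that it detects this series on one circle only. Liouville numbers cause other pathologies of foliations in [Ki] and [M-N-R], and infinite-dimensional basic cohomologies are exhibited in [C-R].

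# I. Generalities

## 1. Deformations at constant type

Let $X$ be a compact connected manifold and $\mathcal F$ a transversely holomorphic foliation of complex codimension $d$. Put $N=T\mathcal F$ and choose a complement $E$. Then $E$ inherits a complex structure, and $T^{\mathbb C}=E^{0,1}\oplus N_{\mathbb C}$ is involutive. If $E^{0,1}$ is also involutive, $X$ is a *polarized CR manifold*. This holds when $E$ is tangent to a foliation, which is the *Levi-flat* case.

Let $\mathcal A^q$ be the space of smooth $q$-forms on $T^{\mathbb C}$ with values in $E^{1,0}\simeq T_{\mathbb C}X/T^{\mathbb C}$. In foliated coordinates $(z,t)$, differentiation in $\bar z$ and $t$ defines an elliptic, locally exact complex $(\mathcal A^\bullet,\bar D)$; see [D-K]. We write $\mathcal H^q$ for its harmonic spaces and $\mathsf H$ for the harmonic projection. The *basic* forms, called isochronous in [Me], are those involving neither $t$ nor $dt$. They form a subcomplex $(A^\bullet,\bar\partial)$.

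A subscript $l$ denotes completion for the Sobolev norm $L^2_l$. We always assume $l>\frac12\dim X+2$.

A form $\omega\in\mathcal A^1_l$ represents the subbundle $\{v-\omega(v):v\in T^{\mathbb C}\}$. It is involutive if and only if
$$\bar D\omega=\mathcal R(\omega),\tag{1.1}$$
where $\mathcal R$ is a polynomial first-order operator without constant or linear term. A small smooth solution has the same leaves as $\mathcal F$ exactly when it is basic. With the normalization of the bracket used in [Me], the space of deformations at constant type is
$$\mathcal T_l=\{\omega\in A^1_l:\ \bar\partial\omega+[\omega,\omega]=0\}.\tag{1.2}$$
This is the space of [Me, Theorem 10.1]. In the Levi-flat case it is also that of [Me, Theorem 13.1].

Put $B=\bar\partial A^0$, and choose a complement $H$ of $B$ in the space of closed elements of $A^1$.

**Lemma 1.1.** *We have $\mathcal H^0\subset A^0$, and $\mathsf H$ is injective on $H$. In particular $H$ is finite-dimensional. Moreover $B_l=\bar\partial A^0_{l+1}$.*

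*Proof.* If $\bar D\chi$ vanishes on $N$, then $\chi$ is basic. This gives the first two assertions. The last follows from the elliptic estimate for $\bar D$ on $\mathcal A^0$. ∎

## 2. Comparing families

Germs of analytic spaces $S\subset(\mathbb C^m,0)$ may be non-reduced. We write $\mathfrak m$ for the maximal ideal and $S_n$ for the Artin germ defined by $\mathfrak m^{n+1}$.

We use the following consequence of Grauert's division theorem [Gr], whose division operators are linear and bounded for weighted $\ell^1$ norms. If all scalar components of a Banach-valued holomorphic germ $u$ on $\mathbb C^m$ lie in an ideal $(f_1,\dots,f_r)$, then $u=\sum f_ju_j$ with $u_j$ holomorphic. We then say that $u$ vanishes on the germ defined by this ideal.

**Definitions.** A *family* over $S$ is a holomorphic map $\omega:S\to\mathcal A^1_l$ satisfying (1.1) and $\omega(0)=0$. It is *at constant type* if its values lie in $A^1_l$.

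An *atlas* of the family is a finite system of local submersions $Z_i(s,\cdot):U_i\to\mathbb C^d$, with the $U_i$ covering $X$. They are of class $L^2_{l+1}$, holomorphic in $s$, define $\omega(s)$, and satisfy $Z_i=g_{ij}(s,Z_j)$ with $g_{ij}$ holomorphic.

Two families over $S$ are *isomorphic* if they have atlases with the same $g_{ij}$ and the same $Z_i(0,\cdot)$. A family is *induced* by another if it is isomorphic to a pull-back of it.

By local exactness of $\bar D$, a smooth family over an Artin germ has an atlas, and all its atlases are smooth. The theorem of [G-H-S] provides a family with a smooth atlas, over a finite-dimensional germ $K^{tr}$, which induces every family with a smooth atlas.

Let $\phi$ be a family with an atlas over $K\subset\mathbb C^m$, and let $(\rho_j)$ be a partition of unity. For small $\chi\in\mathcal A^0_{l+1}$, define $Z_i^\chi(k,x)$ as the solution $\zeta$, near $Z_i(k,x)$, of
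$$\sum_j\rho_j(x)\,\big(dZ_j(0,x)|_{E^{1,0}}\big)^{-1}\big(g_{ji}(k,\zeta)-Z_j(k,x)\big)=\chi(x).\tag{2.1}$$
This parametrizes exactly the systems near $(Z_i)$ that satisfy the same transition relations.

Let $\Phi(k,\chi)\in\mathcal A^1_l$ be the structure defined by the $Z_i^\chi$. The value $Z_i^\chi(k,x)$ is a smooth function of $x$ and a holomorphic function of $k$, $\chi(x)$ and the $Z_j(k,x)$. Hence $\Phi$ is holomorphic. We extend it to $k\in\mathbb C^m$ by patching the local formulas. It satisfies
$$\Phi(k,0)=\phi(k)\ \text{ on }K,\qquad \partial_\chi\Phi(0,0)=\bar D.\tag{2.2}$$
The families induced by $\phi$ are precisely those of the form $\Phi(k(s),\chi(s))$.

Suppose that the atlas is smooth and that $k$ is a point of $K$. Fix a Riemannian metric. The conditions $Z_i(k,\varphi(x))=Z_i^\chi(k,x)$ and $\varphi(x)\in\exp_x(E_x)$ define a diffeomorphism $\varphi$ of class $L^2_{l+1}$ near the identity, and
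$$\Phi(k,\chi)=\varphi^*\phi(k).\tag{2.3}$$
It depends smoothly on $(k,\chi)$, and it is smooth when $\Phi(k,\chi)$ is. Conversely, every pull-back of $\phi(k)$ by a diffeomorphism near the identity equals $\Phi(k,\chi)$ for a small $\chi$.

**Lemma 2.1.** *There are holomorphic germs $\chi(k,a,\omega)\in\mathcal A^0_{l+1}$ and $\Theta(k,a,\omega)\in\mathcal H^1$ on $\mathbb C^m\times\mathcal H^0\times\mathcal A^1_l$ with the following property. For $k\in K$ and $\omega$ satisfying (1.1), the equations $\Phi(k,\chi)=\omega$ and $\mathsf H\chi=a$ are equivalent to*
$$\chi=\chi(k,a,\omega),\qquad\Theta(k,a,\omega)=0.$$
*This holds both for points and for families.*

*Proof.* By (2.2) and the implicit function theorem, the equations $\bar D^*(\Phi(k,\chi)-\omega)=0$ and $\mathsf H\chi=a$ determine $\chi$. Put $\Theta=\mathsf H(\Phi(k,\chi)-\omega)$.

The map $\omega\mapsto(\bar D\omega-\mathcal R(\omega),\bar D^*\omega,\mathsf H\omega)$ has injective differential with closed range at $0$, so it has a holomorphic left inverse. Two solutions of (1.1) with the same images under $\bar D^*$ and $\mathsf H$ are therefore equal. ∎

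**Corollary 2.2.** *Let $\omega$ be a family over $S$. If $\phi$ induces $\omega|_{S_n}$ for every $n$, then $\phi$ induces $\omega$. In particular, a family with smooth Taylor coefficients is induced by the family over $K^{tr}$, and so has an atlas.*

*Proof.* Consider the finite analytic system $k\in K$, $\Theta(k,a,\omega(s))=0$, in unknowns $k,a$ with entries in $\mathfrak m\subset\mathcal O_S$. It is solvable modulo every power of $\mathfrak m$. By the strong approximation theorem [P-P], [Wa], it has a formal solution. By Artin's theorem [Ar], it has a convergent one. ∎

# II. Existence of a local moduli space

## 3. Local model of the space of deformations at constant type

**Definition.** We say that $\mathcal F$ satisfies $(\mathrm H_l)$ if there is a linear map $G:A^2\to A^1$ such that
$$\bar\partial G\bar\partial=\bar\partial\ \text{ on }A^1,\qquad \|G\alpha\|_l\le C\|\alpha\|_{l-1}.\tag{3.1}$$

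**Theorem 3.1.** *Assume $(\mathrm H_l)$. There are an analytic germ $K\subset H$ with Zariski tangent space $H$, a family $\sigma:K\to\mathcal T_l$, and a local analytic isomorphism*
$$\Xi:K\times B_l\longrightarrow\mathcal T_l,\qquad \Xi(k,0)=\sigma(k),$$
*with the following properties.*

*(i) The structure $\Xi(k,b)$ is the pull-back of $\sigma(k)$ by a diffeomorphism of class $L^2_{l+1}$ which preserves $\mathcal F$ and is close to the identity. This diffeomorphism is smooth if both structures are.*

*(ii) The family $\sigma$ is versal: it induces every family at constant type, by a map whose differential at $0$ is unique.*

*(iii) Up to isomorphism, $K$ is the same for all $l$ for which $(\mathrm H_l)$ holds.*

**Corollary 3.2.** *Suppose that $\bar\partial:A^1\to A^2$ has finite rank. This is the case if $\mathcal F$ has complex codimension one or has a dense leaf. Then Theorem 3.1 holds for every $l$, with a single family $\sigma$ of smooth structures, and $K$ is isomorphic to a germ cut out by equations of degree at most two.*

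*Proof.* In codimension one, $A^2=0$. If a leaf is dense, a basic form is determined by its value at one point of that leaf, so $A^1$ is finite-dimensional.

In the finite rank case, let $G$ be the $L^2$ projection onto $\bar\partial A^1$ followed by a right inverse of $\bar\partial$. It satisfies (3.1) for all $l$. The construction of Section 4 identifies $K$ with the germ of solutions of (1.2) in the finite-dimensional space $H\oplus GA^2\subset A^1$. ∎

**Proposition 3.3.** *For every $\mathcal F$, there is a formal family at constant type, with smooth coefficients and over a formal subspace of $H$, which induces all smooth families at constant type over Artin germs.*

Let us compare this with earlier work. In [EK-N], the foliation is Hermitian, or has codimension one and an invariant connection. Corollary 3.2 removes the connection from the second case. Girbau [Gi] assumes both an invariant connection and a closed range condition. Theorem 3.1 needs no connection, but $(\mathrm H_l)$ asks slightly more than closed range, since $G$ must preserve smoothness.

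## 4. Proof of Theorem 3.1

Replacing $G$ by $G\bar\partial G$, we may assume $G\bar\partial G=G$. Then
$$A^1=H\oplus B\oplus GA^2.$$
The three projections are bounded in $L^2_l$, by (3.1) and Lemma 1.1. Let $\pi$ be the projection onto $B$.

**Lemma 4.1.** *In the notation of Section 2, let $S$ be an Artin germ and $k:S\to K$ a map such that $\phi\circ k$ is smooth and at constant type. Let $b\in B\otimes\mathfrak m$. There is $\chi\in\mathcal A^0\otimes\mathfrak m$ such that $\Phi(k,\chi)$ is at constant type and*
$$\mathsf H\chi=0,\qquad\pi\Phi(k,\chi)=b.$$

*Proof.* Start with $\chi=0$. Suppose that $\Phi(k,\chi)$ is at constant type and that the two equalities hold modulo $\mathfrak m^n$. By Lemma 1.1, there is $\xi\in A^0\otimes\mathfrak m^n$ with $\bar\partial\xi=b-\pi\Phi(k,\chi)$ and $\mathsf H\xi=-\mathsf H\chi$.

The field $\xi$ acts as a nilpotent derivation on the $\mathcal O_S$-valued functions that are constant along the leaves. The functions $e^\xi Z_i^\chi$ are again constant along the leaves, and they satisfy the same transition relations. So they equal $Z_i^{\chi'}$ for some $\chi'$.

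Modulo $\mathfrak m^{n+1}$ we have $\chi'=\chi+\xi$ and $\Phi(k,\chi')=\Phi(k,\chi)+\bar\partial\xi$. This completes the induction. ∎

For small $(h,b)\in H\times B_l$, let $\omega(h,b)$ be the solution of
$$\omega+G[\omega,\omega]=h+b.\tag{4.1}$$
Put $\Psi(h,b)=\bar\partial\omega+[\omega,\omega]$, and note that $\pi\omega(h,b)=b$. We have
$$G\bar\partial\big(\omega+G[\omega,\omega]\big)=G\big(\bar\partial\omega+[\omega,\omega]\big),$$
so (4.1) identifies $\mathcal T_l$ with $\{\Psi=0\}$.

Let $\mathfrak I\subset\mathfrak m^2$ be the ideal generated by the scalar components of $\Psi(h,0)$. Let $K$ be the germ it defines, and put $\sigma(k)=\omega(k,0)$. The Taylor coefficients of $\sigma$ are smooth.

This already proves Proposition 3.3. Indeed, a linear $G$ with $\bar\partial G\bar\partial=\bar\partial$ always exists, and it defines $\sigma$ and $\mathfrak I$ formally. By Lemma 4.1 with $b=0$, every smooth family at constant type over an Artin germ is isomorphic to a pull-back of $\sigma$.

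We return to the hypothesis $(\mathrm H_l)$. By Corollary 2.2, $\sigma$ has an atlas induced from $K^{tr}$. Apply Lemma 2.1 to it. The linear part of $\Theta(k,0,\omega(h,b))$ is $\mathsf H(k-h)$. Choose a left inverse $\mathrm{pr}:\mathcal H^1\to H$ of $\mathsf H|_H$, and solve
$$\mathrm{pr}\,\Theta(k,0,\omega(h,b))=0$$
for $h=h(k,b)$. Then $(k,b)$ are local coordinates on $H\times B_l$. Put
$$\Xi(k,b)=\omega(h(k,b),b),\qquad\Psi'(k,b)=\Psi(h(k,b),b),\qquad\Theta'(k,b)=\Theta(k,0,\Xi(k,b)).$$

*The maps $\Psi'$ and $\Theta'$ vanish on $K\times B_l$.* Let $B'\subset B$ be finite-dimensional, and let $(k,b)$ be a map from an Artin germ to $K\times B'$. Lemma 4.1 gives a family $\Phi(k,\chi)$ at constant type, necessarily of the form $\omega(h,b)$, on which $\Theta(k,0,\cdot)$ vanishes. Hence $h=h(k,b)$, and $\Psi'(k,b)$ and $\Theta'(k,b)$ are zero. Thus both maps vanish on $K\times B'$.

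Now $B$ is dense in $B_l$, and $\mathfrak I$ is closed under coefficientwise convergence. Expanding in homogeneous polynomials of $b$, we see that the scalar components of $\Psi'(\cdot,b)$ and $\Theta'(\cdot,b)$ lie in $\mathfrak I$ for all small $b\in B_l$. Let $f_1,\dots,f_r$ be minimal generators of $\mathfrak I$. Division, with $b$ as a parameter, gives
$$\Psi'=\sum f_j(k)\Psi_j(k,b),\qquad\Theta'=\sum f_j(k)\Theta_j(k,b).\tag{4.2}$$

*The equation $\Psi'=0$ defines exactly $K\times B_l$.* The automorphism $k\mapsto h(k,0)$ is the identity on $K$, so it preserves $\mathfrak I$. The components of $\Psi'(k,0)$ therefore generate $\mathfrak I$. By minimality of the $f_j$, the vectors $\Psi_j(0,0)$ are linearly independent. Applying $r$ suitable linear forms to (4.2) and inverting a matrix, we express the $f_j$ in terms of components of $\Psi'$. So $\Xi$ is a local isomorphism from $K\times B_l$ onto $\mathcal T_l$.

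Since $\Theta'$ vanishes on $K\times B_l$, Lemma 2.1 gives $\Xi(k,b)=\Phi(k,\chi(k,b))$. Hence $\sigma$ induces every family at constant type. Applying $\mathsf H$ to first-order terms shows that the differential of the inducing map is unique. This proves (ii).

By (2.3), both $\Xi(k,b)$ and $\sigma(k)$ are pull-backs of the same member of the family over $K^{tr}$. The resulting diffeomorphism between them preserves their common foliation $\mathcal F$. This proves (i).

Finally, let $K$ and $K'$ correspond to exponents $l\le l'$. By (ii), $K'$ embeds in $K$. Each $K_n$ carries a smooth family, so it embeds in $K'_n$. Comparing lengths gives $K'\simeq K$, which is (iii). ∎

# III. A polarized CR manifold without a local moduli space

## 5. The non-existence theorem

An analytic set is *finitely defined* if it is locally given by finitely many holomorphic equations in a separable Banach space. Finite-dimensional analytic sets are examples.

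**Theorem 5.1.** *There are a compact Levi-flat polarized CR manifold $X$ of dimension $29$, with $N$ of rank one, and a $C^\infty$ curve $(\omega_t)_{|t|<\varepsilon}$ of smooth deformations at constant type, with $\omega_0=0$, having the following property.*

*For every $l$, every finitely defined analytic set $K$ and every holomorphic map $\sigma:K\to\mathcal T_l$, there are only countably many $t$ such that a diffeomorphism of class $L^2_{l+1}$ carries $\omega_t$ to some $\sigma(k)$.*

The diffeomorphisms are not assumed to be close to the identity.

**Corollary 5.2.** *For this manifold, the germ of $\mathcal T_l$ at $0$ is not isomorphic to the product of a finite-dimensional analytic germ and a Banach space.*

*Proof.* Such a product would be finitely defined and would contain $\omega_t$ for all small $t$. ∎

**Corollary 5.3.** *For this manifold, no family of smooth structures at constant type over a finite-dimensional germ induces all smooth families at constant type, even those over Artin germs. In particular there is no versal family, and the formal family of Proposition 3.3 cannot be replaced by a convergent one.*

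*Remark.* Corollary 5.2 involves no equivalence relation. It therefore contradicts Theorems 10.1, 10.5(i) and 13.1 of [Me] as stated. Their proof relies on Proposition 11.1 of that paper, where a bounded self-adjoint operator is declared Fredholm because its kernel is finite-dimensional. This does not imply that its range is closed.

*Remark.* We do not know whether such an example exists with a holonomy-invariant connection. Nor do we know the least possible complex codimension. Ours is $14$, and Corollary 3.2 excludes $1$.

Theorem 5.1 and Corollary 5.3 are proved in Section 11.

## 6. A cocycle with small divisors

Put $r=1/100$. A sequence is *rapidly decreasing* if it is $O(n^{-j})$ for every $j$.

**Lemma 6.1.** *There is $\lambda\in\mathbb S^1$, not a root of unity, such that the sequences*
$$\frac{r^n}{|1-\lambda^n|}\qquad\text{and}\qquad\beta_n=\frac{r^n}{|(1-\lambda)\cdots(1-\lambda^n)|}$$
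*are rapidly decreasing, and $\limsup\beta_n^{1/n}=1$.*

*Proof.* Let $\psi(n)=r^{-n}e^{-\sqrt n}$. Take $\lambda=e^{2\pi i\alpha}$, where the continued fraction of $\alpha$ has denominators $q_j$ and partial quotients $\lceil\psi(q_j)/q_j\rceil$. Then $\psi(q_j)\le q_{j+1}\le3\psi(q_j)$.

For $q_j\le n<q_{j+1}$, the distance from $n\alpha$ to $\mathbb Z$ is at least $1/(2q_{j+1})$. For $n=q_j$ it is at most $1/q_{j+1}$. So $r^n/|1-\lambda^n|=O(e^{-\sqrt n})$, and this bound is attained up to a constant at $n=q_j$.

Following [H-L], we use Euler's identity
$$\sum_{n\ge0}\frac{(ry)^n}{(1-\lambda)\cdots(1-\lambda^n)}=\exp\sum_{n\ge1}\frac{(ry)^n}{n(1-\lambda^n)}.$$
It holds because both sides solve $f(\lambda y)=(1-ry)f(y)$ with $f(0)=1$. The exponent is smooth on the closed unit disc and has radius of convergence $1$. The left side is therefore smooth and nowhere zero on that disc. Its radius is also $1$, since otherwise its logarithm would extend. ∎

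For $|s|<1$ put $\kappa=re^s$, $\delta=r^3$ and
$$C_s=\begin{pmatrix}1&\kappa-\delta\\1&\kappa\end{pmatrix},\qquad D(y)=\begin{pmatrix}1&0\\0&y\end{pmatrix},\qquad\mathsf A_s(y)=C_sD(y).$$

**Lemma 6.2.** *There is a matrix $R_s(y)$ of formal power series in $y$, of determinant $1$, such that*
$$\mathsf A_s(y)R_s(y)=R_s(\lambda y)D(\delta y).\tag{6.1}$$
*Its lower left entry $g_s$ has radius of convergence $e^{-\operatorname{Re}s}$. The function $R_{it}(y)$ is smooth in $(t,y)\in(-1,1)\times\mathbb S^1$.*

*Proof.* Write $R_s=\begin{pmatrix}f&h\\g&k\end{pmatrix}$, with $f_0=g_0=k_0=1$ and $h_0=0$. On Taylor coefficients, (6.1) is equivalent to
$$g_n=\frac{\kappa-\delta\lambda^{-n}}{\lambda^n-1}\,g_{n-1},\qquad f_n=\lambda^ng_n-\kappa g_{n-1},$$
$$k_n=\frac{\delta\lambda^{n-1}-\kappa}{1-\lambda^{-n}}\,k_{n-1},\qquad h_n=(1-\lambda^{-n})k_n.$$
The determinant is invariant under $y\mapsto\lambda y$, so it equals $1$.

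Each of $|g_n|$ and $|k_n|$ equals $e^{n\operatorname{Re}s}\beta_n$ times a product $\prod|1-\lambda^j\delta/\kappa|$ over $n$ consecutive integers $j$. Since $|\delta/\kappa|\le r$, the logarithm of this product is bounded in absolute value by
$$\sum_{m\ge1}\frac{2r^m}{m|1-\lambda^m|}<\infty.$$
This gives the radius of convergence. By Cauchy's estimates on discs of radius $1/n$, all $s$-derivatives of the coefficients are rapidly decreasing on $\operatorname{Re}s=0$, locally uniformly in $s$. This gives the smoothness. ∎

In particular, $L_t=R_{it}R_0^{-1}$ is smooth on $(-1,1)\times\mathbb S^1$, equals $I$ for $t=0$, and satisfies
$$L_t(\lambda y)\,\mathsf A_0(y)=\mathsf A_{it}(y)\,L_t(y).\tag{6.2}$$
The next lemma shows that this triviality stops at the imaginary axis.

**Lemma 6.3.** *Let $s(\tau)$, $0\le\tau\le1$, be a $C^1$ path in the unit disc with $\operatorname{Re}s(0)=0$, and write $\mathsf A=\mathsf A_{s(\tau)}$. Suppose that a continuous matrix $W$ on $[0,1]\times\mathbb S^1$ satisfies*
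$$W(\tau,\lambda y)\,\mathsf A(y)-\mathsf A(y)\,W(\tau,y)=\partial_\tau\mathsf A(y).\tag{6.3}$$
*Then $\operatorname{Re}s(1)\le0$.*

*Proof.* Consider the equations
$$m(\lambda y)=1-\frac{\delta y}{m(y)+\kappa y},\qquad m'(y)=\kappa y-\frac{\delta y}{1+m'(\lambda y)}.$$
They define contractions of the balls $\|m-1\|\le\frac14$ and $\|m'\|\le\frac14$ of the disc algebra. Their solutions depend holomorphically on $s$. Put
$$v=(m,1)^T,\qquad v^*=\frac{(1,m')}{m+m'},\qquad c=m+\kappa y.$$
Then $v^*v=1$ and $c(0)=1$, and
$$\mathsf A(y)v(y)=c(y)v(\lambda y),\qquad v^*(\lambda y)\mathsf A(y)=c(y)v^*(y).\tag{6.4}$$

Write $\log c=\sum_{n\ge1}c_n(s)y^n$. Multiplying $v$ by the formal series $\exp\sum c_ny^n/(\lambda^n-1)$ gives a solution of the equation for the first column of $R_s$. That solution is unique, so
$$g_s=\exp\sum_{n\ge1}\frac{c_n(s)}{\lambda^n-1}\,y^n.\tag{6.5}$$

Multiply (6.3) by $v^*(\lambda y)$ on the left and by $v(y)$ on the right, and use the $\tau$-derivative of the first identity of (6.4). The bounded function $u=v^*Wv-v^*\partial_\tau v$ then satisfies
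$$u(\lambda y)-u(y)=\partial_\tau\log c(y).$$
Taking Fourier coefficients and integrating in $\tau$, we get
$$c_n(s(1))-c_n(s(0))=O(|\lambda^n-1|).$$
By (6.5), the series $g_{s(1)}/g_{s(0)}$ converges for $|y|<1$. So does $g_{s(0)}$, and hence so does $g_{s(1)}$. Lemma 6.2 gives $\operatorname{Re}s(1)\le0$. ∎

## 7. The complex manifold $M$

By [Lu], there is a torsion-free cocompact lattice $\Gamma\subset SL_2(\mathbb C)$ that maps onto the free group of rank two. Let $\gamma_1,\gamma_2\in\Gamma$ map to the generators, and put $\gamma_0=I$. Since $\gamma_1$ and $\gamma_2$ do not commute, the matrices $\gamma_0,\gamma_1,\gamma_2$ are linearly independent, and so are their inverses.

Through the free group, we define an action $\rho$ of $\Gamma$ on $\mathbb P^2$, with affine coordinates $(y,p)$, and representations $c_s:\Gamma\to GL_2(\mathbb C)$:
$$\begin{aligned}\rho(\gamma_1)(y,p)&=(y,\lambda p),&c_s(\gamma_1)&=D(\lambda),\\ \rho(\gamma_2)(y,p)&=(\lambda y,p-y+1),\qquad&c_s(\gamma_2)&=C_s.\end{aligned}\tag{7.1}$$
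Let $F_0=F_1=\mathbb P^2$, and let $F_2$ be the line $\{p=1\}$. Note that $\rho(\gamma_2)(y,y)=(\lambda y,1)$.

Let $\Omega\subset\mathbb C^8$ be the set of $2\times4$ matrices of rank two, written as pairs of square matrices. Left multiplication makes it a principal $GL_2(\mathbb C)$-bundle over a Grassmannian. For $i=0,1,2$, consider the plane
$$\Pi_i=\{(x_0I,\,x_1\gamma_i):\ x=(x_0,x_1)\in\mathbb C^2\}.$$
The line $\ell_i=\mathbb P\Pi_i$ lies in $\mathbb P\Omega$. It joins $o=[I:0]$ to $\gamma_io'$, where $o'=[0:I]$.

The row space of $(x_0I,x_1\gamma_i)$ determines $x_1\gamma_i/x_0$. Hence the three lines embed in the compact manifold $\Gamma\backslash\mathbb P\Omega$, and they meet there only at the images of $o$ and $o'$. At both points their tangent directions are linearly independent.

The manifold $\Gamma\backslash(\Omega\times\mathbb P^2)$ contains the submanifolds $(\Pi_i\setminus0)\times F_i$. Put $Q(x)=x_0^4+x_1^4$. The equation $Q=0$ cuts out in them three disjoint submanifolds. Let $\widetilde M$ be the blow-up along these. Scalar multiplication on $\Omega$ gives a free proper action of $\mathbb C^*$ on $\widetilde M$ with compact quotient. Therefore
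$$M=\widetilde M/e^{\mathbb Z}$$
is a compact complex manifold of dimension $10$, with a natural $\Gamma$-covering. Let $Y_i\subset M$ be the image of the strict transform of $(\Pi_i\setminus0)\times F_i$. It is the product of a Hopf surface and $F_i$.

We need coordinates near $Y_i$. Write $\mathbb C^8=\Pi_i\oplus\mathbb C^6$, with coordinates $(x,w)$, and set
$$w=Q(x)\eta'.$$
For $i=2$, we also identify the complement of a point of $\mathbb P^2\setminus F_2$ with the bundle $\mathcal O(1)\to F_2$, and write its points as $Q(x)\eta''$. For $i=0,1$ the variable $\eta''$ is absent. Thus $\eta=(\eta',\eta'')$ ranges over a Hermitian vector bundle $\mathcal N_i\to F_i$, and $\mathbb C^*$ acts by
$$\zeta\cdot(x,\eta',\eta'')=(\zeta x,\zeta^{-3}\eta',\zeta^{-4}\eta'').\tag{7.2}$$

The function $\nu=|x|^6|\eta'|^2+|x|^8|\eta''|^2$ is invariant. For small $\epsilon$, put
$$\mathcal U_i=\{(x,\eta)\in\mathbb C^2\times\mathcal N_i:\ \nu<\epsilon\}.$$
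Then $\mathcal U_i\setminus\{x=0\}$ is an invariant neighbourhood in $\widetilde M$ of the strict transform $\{\eta=0\}$. The $\Gamma$-covering is trivialized over it.

## 8. The flows $\mathcal G_s$

The next construction combines a birational cobordism [Wł] with the mirror symmetry of Wilson's plug [Wi].

**Proposition 8.1.** *There is a compact connected manifold $X'$ of dimension $21$ with a one-dimensional transversely holomorphic foliation and a transverse foliation of codimension one. It contains $M$ as a complex transversal, the $\Gamma$-covering of $M$ extends to a covering $\widetilde X'\to X'$, and the following hold.*

*(i) A continuous function on $\widetilde X'$ that is constant on the one-dimensional leaves is constant on each Hopf surface $\big((\Pi_i\setminus0)/e^{\mathbb Z}\big)\times\{z\}$ with $z\in F_i$.*

*(ii) Let $u$ be a smooth section over $M$ of the flat bundle given by a representation of $\Gamma$. Suppose that, for each $i$, its expression on $\mathcal U_i\setminus\{x=0\}$ extends smoothly to $\mathcal U_i$. Then $u$ extends to a smooth section over $X'$ that is parallel along the one-dimensional leaves. The same holds with a smooth parameter.*

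*Proof.* Let $\widehat M_i=\widetilde M\cup\mathcal U_i$. This is a complex manifold with a $\mathbb C^*$-action and a $\Gamma$-covering. It is Hausdorff because the added points lie in $\{\nu=0\}$. Let $\xi$ generate the real flow $m\mapsto e^\theta m$.

After shrinking $\epsilon$, choose a positive function $\varrho$ on $\widetilde M$ with $\xi\varrho=\varrho$ and $\varrho=|x|$ on $\mathcal U_i$. Let $\vartheta=\vartheta(\nu)\in[0,1]$ be a cutoff, equal to $1$ for $\nu\le\epsilon/3$ and to $0$ for $\nu\ge2\epsilon/3$ and outside $\mathcal U_i$. Put
$$\mu=\varrho^2-\vartheta|\eta|^2-(1-\vartheta)\varrho^{-2}.$$
This function is smooth on $\widehat M_i$. By (7.2), $\xi\mu>0$ away from the fixed set $\{x=\eta=0\}$, on which $\mu=0$.

The set $\mu^{-1}[-1,1]$ is compact. On $\{\nu\le\epsilon/3\}$, the inequality $\big||x|^2-|\eta|^2\big|\le1$ bounds both $x$ and $\eta$. The closure of the complement is compact modulo the flow, and there $\mu$ increases from $-\infty$ to $+\infty$ along each orbit.

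Consider
$$\mathcal P_i=\mu^{-1}[-1,1]\times\mathbb R/\mathbb Z,$$
with the vector field $\xi+\partial_\theta$. This field is transverse to the boundary. The local submersions $(m,\theta)\mapsto e^{-\theta}m\in\widehat M_i$ make its orbit foliation transversely holomorphic. Each orbit of $\xi$ in $\widetilde M$ crosses $\{\mu=1\}$ exactly once, and no other orbit does. So these submersions identify the boundary part $\{\mu=1\}$ biholomorphically with $M$.

Double $\mathcal P_i$ along $\{\mu=-1\}$, using collars given by the flow. The result is a cobordism from $M$ to $M$. Glue the three cobordisms cyclically by the identity of $M$. This defines $X'$, its one-dimensional foliation and its covering.

The form $d\theta$ defines a transverse foliation on each $\mathcal P_i$. In a collar with flow time $\tau$, it reads $d\tau+\alpha$, where $\alpha$ is a closed form on the boundary. Replace it by $d\tau+f(\tau)\alpha$, where $f$ is $0$ near the boundary and $1$ at the other end of the collar. This form is still integrable and transverse to the flow, and the modified foliations glue.

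For (i), the leaves through the points $(x,0_z)$ of $\{\mu=1\}$, with $z$ fixed, all accumulate on the closed leaf $\{(0,0_z)\}\times\mathbb R/\mathbb Z$. They stay in the region where the covering is trivialized. This proves (i) on the copy of $M$ that bounds $\mathcal P_i$. The holonomy across each double is the identity on the dense set $M\setminus Y_i$. By continuity, the function is the same on all three copies of $M$.

For (ii), $u$ extends to an $e^{\mathbb Z}$-invariant section over $\widehat M_i$. Use $u(e^{-\theta}m)$ on both copies of $\mathcal P_i$. These sections glue smoothly, since they are constant along the flow in the collars. ∎

Let $V=GL_2(\mathbb C)/(\Gamma\times e^{\mathbb Z})$. It is a compact complex manifold of dimension $4$, with a probability measure invariant under left translations. Define
$$X_s=\Gamma\backslash(\widetilde X'\times V),\qquad\gamma(m,v)=(\gamma m,\,c_s(\gamma)v).$$
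The one-dimensional leaves of $X'$ lift horizontally to a transversely holomorphic foliation $\mathcal G_s$ of $X_s$. The codimension-one foliation pulls back to a transverse foliation. Thus $X=X_0$, with $\mathcal F=\mathcal G_0$, is a Levi-flat polarized CR manifold of dimension $29$.

Let $\mathcal E_s\to X'$ be the flat vector bundle of $c_s$. For small $s$, a partition of unity gives smooth isomorphisms $\mathcal E_0\to\mathcal E_s$, holomorphic in $s$ and equal to the identity at $s=0$. They identify $X_s$ with $X$. In this way $(\mathcal G_s)$ becomes a family with a smooth atlas, in the sense of Section 2.

## 9. Non-triviality for $\operatorname{Re}s>0$

**Proposition 9.1.** *Let $s(\tau)$, $0\le\tau\le1$, be a smooth path with $\operatorname{Re}s(0)=0$. Suppose that a $C^2$ family of diffeomorphisms $\varphi_\tau:X\to X_{s(\tau)}$ sends the leaves of one fixed foliation to those of $\mathcal G_{s(\tau)}$. Then $\operatorname{Re}s(1)\le0$.*

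*Proof.* The velocity of $\tau\mapsto(\varphi_\tau,\tau)$ lifts to a $\Gamma$-invariant vector field on $\widetilde X'\times V\times[0,1]$. The $V$-coordinate of a local lift of $\varphi_\tau$ is constant along the leaves. So the $V$-component of this field is constant along the leaves too.

Trivialize $TV$ by the left action of $\mathfrak{gl}_2(\mathbb C)$, and average this component over $V$. We obtain a continuous matrix function $\mathsf w$ on $\widetilde X'\times[0,1]$, constant along the leaves, such that
$$\mathsf w(\gamma m)=c\,\mathsf w(m)\,c^{-1}+(\partial_\tau c)c^{-1},\qquad c=c_{s(\tau)}(\gamma).\tag{9.1}$$

For $z\in\mathbb P^2$, let $W(z)$ be the value of $\mathsf w$ at the point $((I,0),z)$ of the covering of $M$. By Proposition 8.1(i), $W(z)$ is also its value at $((0,\gamma_i),z)$ whenever $z\in F_i$. Using this for $i=0$, and then (9.1), we find for $i=1,2$
$$W(\rho(\gamma_i)z)=c\,W(z)\,c^{-1}+(\partial_\tau c)c^{-1}\qquad\text{if }\rho(\gamma_i)z\in F_i,$$
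where $c=c_{s(\tau)}(\gamma_i)$.

The powers of $\lambda$ are dense in $\mathbb S^1$. The case $i=1$ therefore gives
$$W(y,\zeta p)=D(\zeta)W(y,p)D(\zeta)^{-1}\qquad\text{for }|\zeta|=1.$$
*When $|y|=1$*, it follows that $W(y,y)=D(y)W(y,1)D(y)^{-1}$. The case $i=2$, at $z=(y,y)$, now says that $W(y,1)$ satisfies (6.3). Lemma 6.3 applies. ∎

## 10. Triviality along the imaginary axis

**Proposition 10.1.** *For small real $t$, there are smooth diffeomorphisms $X_0\to X_{it}$ sending the leaves of $\mathcal G_0$ to those of $\mathcal G_{it}$. They depend smoothly on $t$, and the one for $t=0$ is the identity.*

It suffices to construct a section $u_t$ of $\operatorname{Hom}(\mathcal E_0,\mathcal E_{it})$ over $M$, smooth in $t$ and with $u_0=I$, to which Proposition 8.1(ii) applies. Its extension to $X'$ is invertible for small $t$ and parallel along the leaves. It thus induces the required diffeomorphism of the associated $V$-bundles.

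Let $\mathcal V$ be the space of smooth $2\times2$ matrix functions on $(-1,1)\times\mathbb P^2$, with the action
$$(\gamma U)(t,z)=c_{it}(\gamma)\,U(t,\rho(\gamma)^{-1}z)\,c_0(\gamma)^{-1}.$$
Let $\mathcal V_0$ be the invariant subspace of functions vanishing at $t=0$. Sections over $\Gamma\backslash(\mathbb P\Omega\times\mathbb P^2)$ are the same as equivariant maps $\mathbb P\Omega\to\mathcal V$. We construct first the value of $u$ at $o$, then its jets along the three lines, and finally $u$ itself.

**Lemma 10.2.** *There is $U\in I+\mathcal V_0$ such that $\gamma_1U=U$ and $\gamma_2U-U$ vanishes on $F_2$.*

*Proof.* Choose a matrix $U_1(t,y)$, smooth on $(-1,1)\times\mathbb P^1$ and equal to $I$ for $t=0$. We require it to equal $L_t$ on $|y|=1$, to equal $I$ near $\infty$, and to equal $C_{it}C_0^{-1}$ near $0$. Put
$$U_2(t,y)=C_{it}^{-1}U_1(t,\lambda y)C_0.$$
Then $U_2=I$ near $0$. By (6.2), $U_2=D(y)U_1D(y)^{-1}$ on $|y|=1$.

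It is enough to find $U$ with
$$U(y,\zeta p)=D(\zeta)U(y,p)D(\zeta)^{-1}\ \ (|\zeta|=1),\qquad U(y,1)=U_1(y),\qquad U(y,y)=U_2(y).$$
The circle acts freely on the complement of its fixed set in $\mathbb P^2$, with quotient $\mathbb P^1\times\mathbb R$. The two lines give surfaces $\{|p|=1\}$ and $\{|p|=|y|\}$ in this quotient. These meet transversally along the circle $|y|=1$.

The matrices $U_1-I$ and $U_2-I$ define compactly supported sections, over these two surfaces, of the bundle associated with conjugation by $D(\zeta)$. They agree on the intersection. Hence they extend to a compactly supported smooth section vanishing at $t=0$. We take this section as $U-I$. ∎

Let $\mathcal S_i$ be the space of formal series along $\ell_i$ of the form
$$f=\sum_{|\alpha|\ge1}\frac{w^\alpha P_\alpha(x)}{Q(x)^{|\alpha|}}=\sum_{|\alpha|\ge1}\eta'^{\,\alpha}P_\alpha(x),\tag{10.1}$$
where $P_\alpha$ is a homogeneous polynomial of degree $3|\alpha|$ with coefficients in $\mathcal V_0$. For a formal function $f$ along $\ell_i$, let $jf$ be its Taylor series at $o$. Let $j'f$ be the Taylor series at $o'$ of $\gamma_i^{-1}(f\circ\gamma_i)$.

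**Lemma 10.3.** *For $i=0,1,2$, let $\phi_i$ and $\phi_i'$ be formal holomorphic series at $o$ and $o'$ respectively, with coefficients in $\mathcal V_0$ and without constant term. There are $f_i\in\mathcal S_i$ such that $\phi_i+jf_i$ and $\phi_i'+j'f_i$ are both independent of $i$.*

*Proof.* We remove the discrepancies degree by degree. Suppose that there are none in degrees less than $n$, where $n\ge1$.

At $o$, choose coordinates in which the three lines are coordinate axes. In a monomial of degree $n$, at most one exponent exceeds $n/2$. So the monomial vanishes to order at least $n/2$ along at least two of the lines.

Let $\ell_i$ be one of these two. Modulo higher degree, the monomial is a linear combination of terms
$$(x_1/x_0)^k(w/x_0)^\alpha,\qquad k+|\alpha|=n,\quad k\le|\alpha|.$$
Such a term is the leading term at $o$ of
$$\frac{w^\alpha x_1^kx_0^{3|\alpha|-k}}{Q(x)^{|\alpha|}}.$$
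This function vanishes at $\gamma_io'$ to order $4|\alpha|-k>n$.

We can therefore change the coefficient of our monomial in two of the three series, so that it matches the third. This affects no other term of degree at most $n$ at $o$ or $o'$. The same argument applies at $o'$. The corrections made in degree $n$ have $|\alpha|\ge n/2$, so their sums define elements of $\mathcal S_i$. ∎

The lemma also holds with $\bar x,\bar w$ in place of $x,w$.

*Proof of Proposition 10.1.* Let $\Delta=\gamma_2U-U$, which vanishes on $F_2$. By Hadamard's lemma and a partition of unity, we can write $\Delta=\Delta'+\Delta''$ in $\mathcal V_0$. Here $\Delta'$ is locally divisible by a holomorphic equation of $F_2$, and $\Delta''$ by its conjugate.

Put $\psi=x_1^4/Q(x)$ along $\ell_2$, so that $\psi(o)=0$ and $\psi(\gamma_2o')=1$. Consider the three functions
$$U\ \text{ along }\ell_0,\qquad U\ \text{ along }\ell_1,\qquad U+\psi\Delta'+\bar\psi\Delta''\ \text{ along }\ell_2.\tag{10.2}$$
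Their images under $j$ and $j'$ all have constant term $U$. Apply Lemma 10.3 to the remaining holomorphic parts, and its conjugate version to the antiholomorphic parts. Adding the corrections to (10.2) gives formal sections $u^{(i)}$ whose Taylor series agree at both junction points.

Every term of $u^{(i)}$ is a smooth $\mathbb C^*$-invariant function on all of $\mathcal U_i$. For $U$, and for the terms of (10.1) and their conjugate versions, this is clear. For $\psi\Delta'$, a local equation of $F_2$ is $Q(x)\eta''$, and this cancels the denominator. The term $\bar\psi\Delta''$ is treated in the same way. The terms of index $\alpha$ vanish to order $|\alpha|$ along $\eta=0$. So $u^{(i)}$ defines an infinite jet along $Y_i$.

These three jets come from one smooth section $u$ over $M$. By a partition of unity, this is a local question. Away from the junctions it is Borel's lemma. Near a junction, we have jets along three coordinate axes of $\mathbb C^7$, with smooth parameters and with the same Taylor series at the origin. Subtract a smooth function having that series. Extend each remaining jet to a function flat at the origin, and multiply it by a cutoff that is homogeneous of degree zero and separates its axis from the other two. The sum of the three products is the required extension. Each local extension can be taken equal to $I$ at $t=0$, by replacing $u_t$ with $u_t-u_0+I$.

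It remains to extend $u$ across $x=0$. Let $h$ be the difference between $u$ and the truncation of $u^{(i)}$ to $|\alpha|<k$. It is $e^{\mathbb Z}$-invariant on $\mathcal U_i\setminus\{x=0\}$, and it vanishes to order $k$ along $\eta=0$. For $\eta$ bounded and $e^{-n-1}\le|x|\le e^{-n}$, we have
$$h(x,\eta',\eta'')=h(e^nx,\,e^{-3n}\eta',\,e^{-4n}\eta'').$$
Its derivatives of order $m\le k$, including those in $t$, are therefore
$$O\big(e^{nm}e^{-3n(k-m)}\big)=O\big(|x|^{3k-4m}\big).$$
So $h$ extends by zero as a $C^m$ function when $3k>4m+1$. The truncation is smooth on $\mathcal U_i$ and $k$ is arbitrary. Hence $u$ extends smoothly to $\mathcal U_i$. ∎

## 11. Proof of Theorem 5.1

Let $\omega_t$ be the pull-back of $\mathcal G_{it}$ by the diffeomorphism of Proposition 10.1. This is a smooth curve of smooth deformations at constant type, with $\omega_0=0$.

Let $\sigma:K\to\mathcal T_l$ be as in the theorem. Suppose that for uncountably many $t$ we can choose $k\in K$ and a diffeomorphism $\varphi$ of class $L^2_{l+1}$ with $\sigma(k)=\varphi^*\mathcal G_{it}$. The triples $(t,k,\varphi)$ lie in a separable metric space, so one of them is a limit of others:
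$$(t_n,k_n,\varphi_n)\longrightarrow(t_0,k_0,\varphi_0),\qquad t_n\ne t_0.$$

Apply Section 2 with $\mathcal G_{it_0}$ as the base structure and $(\mathcal G_s)$, for $s$ near $it_0$, as the family. The structures $\varphi_{0*}\sigma(k)$ depend holomorphically on $k$ near $k_0$. They all have the same leaves as $\mathcal G_{it_0}$. The set
$$\mathcal Y=\{(s,a,k)\in\mathbb C\times\mathcal H^0\times K:\ \Theta(s,a,\varphi_{0*}\sigma(k))=0\}$$
is finitely defined near $(it_0,0,k_0)$. Since $\varphi_n\varphi_0^{-1}$ tends to the identity, Lemma 2.1 gives points $(it_n,a_n,k_n)\in\mathcal Y$ tending to this base point. So the function $s-it_0$ is not zero on the germ of $\mathcal Y$.

We now use Ramis's local parametrization theorem [Ra]. It says that a finitely defined germ is a finite union of germs, each of which is a finite ramified covering, by linear projection, of a closed subspace of finite codimension. When $K$ is finite-dimensional, this is the classical local parametrization theorem.

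On one of these coverings, some elementary symmetric function of the values of $s-it_0$ on the fibres is a nonzero germ. It remains nonzero on some line through the origin. The preimage of this line is an analytic curve in a finite-dimensional space. Normalizing a suitable branch, we obtain a holomorphic disc
$$\zeta\longmapsto(s(\zeta),a(\zeta),k(\zeta))\in\mathcal Y,$$
centred at the base point, on which $s$ is not constant.

By Lemma 2.1 and (2.3), there are diffeomorphisms, depending smoothly on $\zeta$, that pull $\mathcal G_{s(\zeta)}$ back to $\varphi_{0*}\sigma(k(\zeta))$. The leaves of the latter structure do not depend on $\zeta$. Proposition 9.1, applied along the radii of the disc, gives $\operatorname{Re}s(\zeta)\le0$ for all small $\zeta$. But $\operatorname{Re}s(0)=0$, and a non-constant holomorphic function is open. This contradiction proves Theorem 5.1. ∎

*Proof of Corollary 5.3.* Let $\sigma$ be such a family. It has an atlas by Corollary 2.2. Let $\Phi$ be the map attached to the family $(\mathcal G_s)$ at $s=0$. We have $\omega_t=\Phi(it,\chi_t)$, with $\chi_t$ smooth in $t$ and $\chi_0=0$.

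Take Taylor expansions in $t$ and substitute $t=-is$. This shows that, modulo each power of $s$, the family $(\mathcal G_s)$ is isomorphic to a smooth family at constant type. It is therefore induced by $\sigma$ to every finite order.

By Corollary 2.2, $\sigma$ induces $(\mathcal G_s)$. By (2.3), every $\omega_t$ with $t$ small is then isomorphic to a member of $\sigma$. This contradicts Theorem 5.1. ∎
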